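\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newsavebox{\algsave}
\newenvironment{algbox}
 {\par\medskip\noindent\begin{lrbox}{\algsave}\begin{minipage}{0.97\textwidth}}
 {\end{minipage}\end{lrbox}\fbox{\usebox{\algsave}}\par\medskip}
\newcommand{\Grow}{\mathtt{Grow}}
\newcommand{\Close}{\mathtt{Close}}
\newcommand{\Explore}{\mathtt{Explore}}
\newcommand{\Extend}{\mathtt{Extend}}

\begin{document}

\title{Faster Deterministic and Almost Optimal Randomized Gossip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $k$-local broadcast problem every node of an unknown $n$-node network must learn the rumors of all nodes within distance $k$. A gossip algorithm must achieve this while each node calls at most one neighbor per round.

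\smallskip

Haeupler [SODA'13] solved the problem deterministically in $O(k\log n+\log^2 n)$ rounds. He asked whether $\log^2 n$ can be beaten for $k=1$ or for $k=\log n$, and expected that it cannot, at least deterministically. To our knowledge no faster algorithm was known in either case, even with randomization.

\smallskip

We beat this bound in both cases. With $O(\log n)$-bit identifiers, we give a deterministic algorithm that takes $O(k\log n/\log\log n+\log^2 n/(\log\log n)^2)$ rounds. With private randomness, we solve $1$-local broadcast in $O(\log n\,(\log\log n)^3)$ rounds and $k$-local broadcast in $(k+\log n)\log^{o(1)}n$ rounds, with high probability. Since $\Omega(k+\log n/\log\log n)$ rounds are necessary, this determines the randomized complexity for every $k<n$ up to a factor of $\log^{o(1)}n$.
\end{abstract}

\section{Introduction}

Spreading information through a network whose topology nobody knows is one of the basic tasks of distributed computing. \emph{Gossip algorithms} do it under a severe restriction: in each round a node may initiate only one exchange, with a neighbor of its choice.

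\smallskip

Calling a uniformly random neighbor works well on networks of high conductance~\cite{Gia}, but it rarely crosses a bottleneck. Censor-Hillel, Haeupler, Kelner and Maymounkov~\cite{CHKM} removed the dependence on conductance by isolating the \emph{local broadcast} problem, in which all pairs of neighbors must exchange their rumors, possibly indirectly. They solved it in $O(\log^3 n)$ rounds. Haeupler~\cite{Hae} then gave a deterministic algorithm that exchanges rumors between all nodes at distance at most $k$ in $2(k\log n+\log^2 n)$ rounds.

\smallskip

The best known lower bound is $\Omega(k+\log n/\log\log n)$, so for $k\le\log n$ the gap is nearly quadratic. Haeupler asked whether $O(\log^2 n)$ can be improved for $k=1$ or $k=\log n$, and stated the belief that it is optimal at least for deterministic algorithms.

\subsection{Our Results}

Our first result improves both terms of the main theorem of~\cite{Hae} and remains deterministic.

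\begin{theorem}\label{thm:det}
There is a deterministic gossip algorithm that solves the $k$-local broadcast problem on every $n$-node network in
\[
O\left(k\cdot\frac{\log n}{\log\log n}+\frac{\log^2 n}{(\log\log n)^2}\right)
\]
rounds.
\end{theorem}

With randomization almost all of the gap can be closed, first for $k=1$ and then for all $k$.

\begin{theorem}\label{thm:one}
There is a randomized gossip algorithm that with high probability solves the $1$-local broadcast problem on every $n$-node network in $O(\log n\,(\log\log n)^3)$ rounds.
\end{theorem}

\begin{theorem}\label{thm:k}
There is a randomized gossip algorithm that with high probability solves the $k$-local broadcast problem on every $n$-node network in
\[
(k+\log n)\cdot 2^{O(\sqrt{\log\log n\,\cdot\,\log\log\log n})}=(k+\log n)\log^{o(1)}n
\]
rounds.
\end{theorem}

Taking $k$ to be the diameter gives the following.

\begin{corollary}
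On a network of diameter $D$, gossip can deliver every rumor to every node in $(D+\log n)\log^{o(1)}n$ rounds with high probability, and in $O(D\log n/\log\log n+\log^2 n/(\log\log n)^2)$ rounds deterministically.
\end{corollary}

Theorem~\ref{thm:one} is within a factor $O((\log\log n)^4)$ of the lower bound, and Theorem~\ref{thm:k} is within a factor $\log^{o(1)}n$ of it for every $k<n$. We do not obtain matching bounds, and the deterministic gap remains large.

We assume that the nodes know a polynomial upper bound on $n$, as in~\cite{DMP}. Theorem~\ref{thm:det} also uses $O(\log n)$-bit identifiers to break symmetry. Haeupler's algorithm needs no such bound and only tests identifiers for equality. The randomized algorithms use private coins only.

\subsection{Related Work}

Uniform gossip finishes in $O(\log n/\Phi)$ rounds on networks of conductance $\Phi$~\cite{Gia}, and Censor-Hillel and Shachnai~\cite{CS} obtained bounds in terms of the weak conductance. Besides the $O(\log^3 n)$ bound, \cite{CHKM} uses spanners to obtain a running time of $O(k+\log^{O(1)}n)$. That bound is better than Theorem~\ref{thm:k} once $k$ is comparable to its additive term. More recent work has concentrated on gossip with small messages~\cite{GK,DMP}, where the known diameter-based bounds are polynomial in $n$. Like~\cite{CHKM,Hae}, we do not restrict the message size.

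\smallskip

A fast gossip algorithm yields a sparse spanner~\cite{CHKM}. Haeupler observed that $O(\log^{2-\epsilon}n)$ rounds for $k=\log n$ would give better spanners than were known at the time. Spanners with stretch in this range have since been constructed; see~\cite{BP,CL}. They do not directly give a gossip algorithm. A gossip algorithm needs every single node to be responsible for few edges, and it must find these edges while making one call per round.

\smallskip

We borrow several ideas. Running a sequence of calls backwards is from~\cite{CHKM}, and doubling by calling a neighbor with disjoint knowledge is from~\cite{Hae}. Choosing many neighbors with pairwise disjoint regions is the idea behind the deterministic spanner of Derbel, Gavoille, Peleg and Viennot~\cite{DGPV}. Lemma~\ref{lem:filter} combines the exposure argument of Karger, Klein and Tarjan~\cite{KKT} with the girth argument for greedy spanners~\cite{ADDJS}. Growing clusters quickly by sampling and contraction also appears in~\cite{BEIK,BDGMN}. Section~\ref{sec:k} uses clusters in the style of Baswana and Sen~\cite{BS}, and it reroutes a path between its first and last cluster as near-additive spanners do~\cite{EP,TZ}.

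\paragraph{Organization}
Section~\ref{sec:model} defines the model and the notation for sequences of calls. Section~\ref{sec:det} proves Theorem~\ref{thm:det}. Section~\ref{sec:one}, which is independent of it, proves Theorem~\ref{thm:one}. Section~\ref{sec:k} builds on Section~\ref{sec:one} to prove Theorem~\ref{thm:k}.

\section{Gossip Algorithms and the Local Broadcast Problem}\label{sec:model}

\subsection{Gossip Algorithms}

{\noindent\bfseries Network:\ }
The network is an undirected graph $G$ on $n$ nodes with distinct $O(\log n)$-bit identifiers. A \emph{subnetwork} is a subgraph $K$ such that every node knows which of its edges lie in $K$. We write $V(K)$ for the set of its non-isolated nodes.

\medskip
{\noindent\bfseries Communication:\ }
Time proceeds in synchronous rounds. In each round every node composes a message and calls at most one neighbor. The two ends of each call receive each other's messages. A node may be called by many neighbors at once. Messages and local computation are unbounded, and we let every message contain everything its sender knows.

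\medskip
{\noindent\bfseries Initial Knowledge:\ }
Each node knows its identifier, those of its neighbors, and $n$. A common polynomial upper bound can be used in place of $n$ throughout.

\medskip
{\noindent\bfseries Conventions:\ }
Logarithms are binary and $n$ is sufficiently large. ``With high probability'' (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$. The letter $C$ denotes a sufficiently large constant depending only on $c$. Every subroutine is padded to a fixed number of rounds. Our algorithms invoke only polylogarithmically many randomized subroutines, each with fresh coins, so by a union bound we may assume that all of them succeed.

\subsection{The Local Broadcast Problem}

\begin{definition}
In the \emph{$k$-local broadcast problem} every node holds a rumor, and each rumor must reach all nodes within distance $k$ of its origin.
\end{definition}

The following lower bound is known (see~\cite{CHKM}). We include the argument for comparison.

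\begin{lemma}\label{lem:lower}
For $1\le k<n$, every gossip algorithm for $k$-local broadcast needs $\Omega(k+\log n/\log\log n)$ rounds on some $n$-node network.
\end{lemma}
\begin{proof}
A path needs $k$ rounds. For the other term let $g=\lfloor\log n/(2\log\log n)\rfloor$. There is an $n$-node graph with girth greater than $g$ and $\Omega(n^{1+1/g})$ edges~\cite{Erd}, which is more than $gn$ edges. In fewer than $g$ rounds some edge is never called, and every other path between its ends has length at least $g$.
\end{proof}

\subsection{Schedules}

A \emph{schedule} $\sigma$ of length $|\sigma|$ prescribes at most one call per node for each of $|\sigma|$ rounds. Each node stores its own calls. We write $\sigma\tau$ for concatenation, $\sigma^i$ for $i$ repetitions, and $\bar\sigma$ for $\sigma$ with its rounds in reverse order. A choice $f(v)$ of one neighbor for some nodes $v$ is a schedule $f$ of length one.

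We write $u\to_\sigma v$ if there is a walk from $u$ to $v$, possibly empty, whose edges are called in strictly increasing rounds of $\sigma$. Each edge may be called from either end. We set
\[
B_\sigma(v)=\{u: u\to_\sigma v\}.
\]
If $\sigma$ is run with a fresh token at every node, then $v$ learns $B_\sigma(v)$. We say that $\sigma$ \emph{joins} $u$ and $v$ if $u\to_\sigma v$ and $v\to_\sigma u$. The following facts are immediate.
\begin{itemize}
\item Adding rounds or calls to $\sigma$ preserves $u\to_\sigma v$.
\item We have $u\to_\sigma v$ if and only if $v\to_{\bar\sigma}u$. Hence $u\to_{\bar\sigma\sigma}v$ if and only if $B_\sigma(u)\cap B_\sigma(v)\neq\emptyset$, and in that case $\bar\sigma\sigma$ joins $u$ and $v$.
\item The calls made during an execution form a schedule $\tau$, its \emph{history}. We say that $v$ has \emph{heard from} $u$ if $u\to_\tau v$. In that case $\tau\bar\tau$ joins them.
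\item If every node has chosen at most $\Delta$ incident edges, then calling them cyclically for $\Delta h$ rounds joins all nodes at distance at most $h$ in the graph of chosen edges. We call this \emph{flooding for $h$ hops}.
\end{itemize}

\section{A Faster Deterministic Gossip Algorithm}\label{sec:det}

Haeupler's algorithm maintains a schedule through which every unfinished node hears from many nodes. Each phase adds one round to the schedule, doubles this number, and pays for a replay of the whole schedule. We multiply the number by a power of $\log n$ per phase while adding only six rounds. This saves a factor $\log\log n$ both in the number of phases and in the cost of a phase.

Let $b$ be the largest even integer not exceeding $(\log n)^{1/8}$, and let $\kappa=\log n/\log\log n$. For the current schedule $\sigma$ we write
\[
\Lambda(u)=\{w:B_\sigma(u)\cap B_\sigma(w)\ne\emptyset\}.
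\]

\begin{algbox}
Algorithm 1: {\tt Deterministic Gossip}

\smallskip
Initially $\sigma$ is empty and all nodes are unfinished. For $i=0,1,\ldots$, while $s=(b/2)^i\le n$:
\begin{enumerate}
\item Run $\sigma$ and $\bar\sigma\sigma$, so that every node $u$ learns $B_\sigma(u)$ and $\Lambda(u)$.
\item For $l=1,\ldots,b$, every unfinished node $v$ calls an unfinished neighbor $u_l(v)$ outside $\bigcup_{l'<l}\Lambda(u_{l'}(v))$, if there is one. These neighbors are the \emph{links} of $v$.
\item Nodes with fewer than $b$ links \emph{finish}. Let $\phi_i$ consist of their calls in Step 2. They announce that they have finished by running $\phi_i\bar\sigma\sigma$.
\item Append to $\sigma$ the six rounds given by Lemma~\ref{lem:amplify}.
\end{enumerate}
\end{algbox}

\begin{lemma}\label{lem:det}
Algorithm 1 takes $O(\kappa^2)$ rounds and yields a schedule of length $O(\kappa)$ that joins all pairs of neighbors.
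\end{lemma}

The main point is that a node can profit from all $b$ links without calling them all. We use Linial's theorem~\cite{Lin}: with $O(\log n)$-bit identifiers, a graph of maximum degree $\Delta$ can be properly colored with $O(\Delta^2)$ colors in $O(\log^* n)$ deterministic rounds of communication between all neighbors. Going through the color classes then gives a maximal independent set in $O(\Delta^2)$ further rounds.

\begin{lemma}\label{lem:amplify}
Suppose every node $v$ of a set $A$ has $b$ links $u_1(v),\ldots,u_b(v)$ whose sets $B_\sigma(u_l(v))$ are known to $v$, pairwise disjoint, and of size at least $s$. In $O(b^7+b\log^* n)$ rounds the nodes can deterministically find a schedule $\pi$ of length six with $|B_{\sigma\pi}(v)|\ge bs/2$ for all $v\in A$.
\end{lemma}
\begin{proof}
Initially all nodes of $A$ are \emph{free}. For $l=1,\ldots,b$, every free node $v$ calls $u_l(v)$ and reports its $b$ sets. If a node $w$ receives at least $b$ such calls, then all these callers cease to be free and form a \emph{team} with \emph{hub} $w$. The calls are repeated so that $w$ can reply.

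The hub goes through $b$ members of the team and assigns to each one of that member's links, greedily maximizing the union of the corresponding sets. As long as this union has fewer than $bs/2$ elements, one of the $b$ disjoint sets of the next member meets it in fewer than $s/2$ elements. That set adds more than $s/2$ new elements. So the final union has size at least $bs/2$. In round 1 of $\pi$ these members call their assigned links. In rounds 2 and 3 all members call the hub. This delivers the whole union to every member.

Now consider the nodes that remain free. For each $l$, any node is the $l$th link of fewer than $b$ of them. Say that two free nodes \emph{conflict} if they share a link. The conflict graph has maximum degree less than $b^3$. One round of communication on it takes $2b$ gossip rounds, in which each free node calls all its links twice. So a maximal independent set $Z$ can be found in $O(b(b^6+\log^* n))$ rounds.

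Each node is a link of at most one $z\in Z$, and it calls this $z$ in rounds 4 and 5. Afterwards $z$ and all its links have heard from at least $bs$ nodes. In round 6 every other free node calls a link that it shares with a node of $Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
We claim that at the start of phase $i$ every unfinished node $v$ knows its unfinished neighbors and has $|B_\sigma(v)|\ge(b/2)^i$. This holds for $i=0$.

If $v$ finishes in phase $i$, then each of its unfinished neighbors lies in $\Lambda(u_l(v))$ for some $l$. So the announcement reaches all of them. If $v$ does not finish, then its $b$ links have pairwise disjoint sets $B_\sigma$ by the rule in Step 2. These sets have size at least $s$, because the links were unfinished at the start of the phase. Lemma~\ref{lem:amplify} now gives the claim for $i+1$.

Hence all nodes finish within $O(\log n/\log b)=O(\kappa)$ phases, and $|\sigma|=O(\kappa)$ throughout. Each phase takes $O(|\sigma|+b^7+b\log^* n)=O(\kappa)$ rounds.

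Every node finishes only once, so the schedules $\phi_i$ can be superimposed into one schedule $\phi$ of length $b$. Let $\eta=\bar\sigma\sigma$ for the final $\sigma$. Consider an edge $\{v,w\}$ where $v$ finishes no later than $w$. In the phase in which $v$ finished we had $w\in\Lambda(u_l(v))$ for some $l$. The sets $B_\sigma$ only grow, so $\eta$ joins $w$ and $u_l(v)$. Therefore $\eta\phi\eta$ joins $v$ and $w$, and its length is $O(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Run Algorithm 1 once and the resulting schedule $k$ times.
\end{proof}

\section{A Near-Optimal Randomized $1$-Local Broadcast Algorithm}\label{sec:one}

With randomization, one replay of a schedule can be made to nearly \emph{square} the number of nodes heard from. Suppose two schedules $\sigma'$ and $\sigma''$ each let every unfinished node hear from $s$ nodes. We insert a round $g$ of random calls between them. In $\sigma'g\sigma''$ a node $v$ hears from $B_{\sigma'}(g(u))$ for all $u\in B_{\sigma''}(v)$. These sets contain almost $s^2$ nodes unless they overlap heavily. We prevent such overlap by filtering the edges after $\sigma'$ is built and before $\sigma''$ is built. There are about $\log\log n$ levels of recursion, so each level can afford to lose only an $O(1/\log\log n)$ fraction of the exponent.

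\subsection{The Algorithm}

We work on an arbitrary subnetwork $K$, all of whose edges are initially \emph{open}. Let $N(v)$ be the set of nodes adjacent to $v$ by a currently open edge, and call $v$ \emph{active} if $N(v)\neq\emptyset$.

The subroutine $\Close(\tau)$ runs $\tau$ and then $\bar\tau$, each with fresh tokens. It \emph{closes} every open edge $\{u,v\}$ with $u\to_\tau v$ or $v\to_\tau u$. In either case each endpoint receives the other's token in one of the two runs. So both endpoints know that the edge is closed, and the history joins them.

The next lemma is used here for nodes that close very many edges, and again in Section~\ref{sec:k}.

\begin{lemma}\label{lem:stars}
Let $p\ge\log^7 n$ be an integer. Suppose every node $v$ of a set $Y$ has chosen a set $A(v)$ of exactly $p$ nodes, and a schedule of length $T$ joins $v$ with every node of $A(v)$. In $O(T)$ rounds the nodes can make the following choices.
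\begin{itemize}
\item Every $v\in Y$ chooses a \emph{center} $c(v)\in A(v)\cup\{v\}$.
\item Every node $w$ chooses at most two \emph{owners}: a node $o_1(w)\in Y$ with $w\in A(o_1(w))$ and, if $w\in Y$, a node $o_2(w)\in A(w)$.
\end{itemize}
W.h.p.\ every center owns at least $p^{1/3}$ nodes.
\end{lemma}
\begin{proof}
Call $w$ \emph{popular} if it lies in at least $\sqrt p$ of the sets $A(v)$. Every node marks itself with probability $C\log n/p$. By Chernoff bounds, w.h.p.\ every $A(v)$ contains between $1$ and $2C\log n$ marked nodes, and every $A(v)$ with at least $p/2$ popular nodes contains a marked popular one. Two runs of the schedule tell each $w$ which sets contain it, and tell each $v$ the status of the nodes in $A(v)$.

Choose $o_1(w)$ uniformly among the nodes $v$ with $w\in A(v)$, and $o_2(w)$ uniformly among the marked nodes of $A(w)$. If $A(v)$ contains a marked popular node, let $c(v)$ be such a node. In expectation it owns at least $\sqrt p/(2C\log n)$ nodes through $o_2$. Otherwise let $c(v)=v$. Then $A(v)$ has at least $p/2$ unpopular nodes, so in expectation $v$ owns at least $\sqrt p/2$ nodes through $o_1$. Both expectations exceed $2p^{1/3}\ge\log^2 n$, and the choices are independent. A Chernoff bound completes the proof.
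\end{proof}

Set
\[
t=\lceil\log\log n\rceil,\qquad M=7t,\qquad L_0=6t,\qquad L_{j+1}=(2-2/t)L_j-2t .
\]
Since $L_{j+1}-4t\ge(2-2/t)(L_j-4t)$, we have $L_j\ge 4t+2t(2-2/t)^j$. In particular
\begin{equation}\label{eq:L}
L_j\ge 6t\qquad\text{and}\qquad L_j\ge 2^jt/8\qquad\text{for } 0\le j\le 2t .
\end{equation}
The procedure $\Grow(j)$ closes some edges and returns a schedule. Its base case is a truncated form of Haeupler's algorithm.

\begin{algbox}
Algorithm 2: $\Grow$

\smallskip
$\Grow(0)$: Start with the empty schedule $\sigma$. Repeat $L_0$ times: every active $v$ picks any $f(v)\in N(v)$, the round $f$ is appended to $\sigma$, and $\Close(\bar\sigma\sigma)$ is run. Return $\sigma$.

\medskip
$\Grow(j+1)$, where $s=2^{L_j}$:
\begin{enumerate}
\item Let $\sigma'=\Grow(j)$ and $\eta=\bar\sigma'\sigma'$. Record $N_1(v)=N(v)$.
\item For $i=1,\ldots,M$: every active $v$ picks $f(v)\in N(v)$ uniformly at random. Run $\Close((\eta\eta f)^{2t})$. Record $N_{i+1}(v)=N(v)$.
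\item Call $v$ \emph{heavy} if $|N_1(v)\setminus N_{M+1}(v)|\ge\lceil s^6\rceil$, and let $A(v)$ consist of $\lceil s^6\rceil$ of these neighbors. Apply Lemma~\ref{lem:stars} to the heavy nodes, using the history of Step 2. Let $h$ be the three-round schedule $o_1o_2c$.
\item Let $\sigma''=\Grow(j)$.
\item For $i=1,\ldots,M$: every $v$ with $N_{i+1}(v)\ne\emptyset$ picks $g_i(v)\in N_{i+1}(v)$ uniformly at random.
\item Return $\sigma'g_1\cdots g_M\,h\,\sigma''$.
\end{enumerate}
\end{algbox}

In the last round of $h$, a node with $c(v)=v$ makes no call. The rounds $g_i$ are placed before $\sigma''$ but drawn after it, so they are independent of $\sigma''$ given the lists $N_i$.

\begin{lemma}\label{lem:grow}
For $0\le j\le 2t$, $\Grow(j)$ takes $O(t^42^j)$ rounds. It returns a schedule $\sigma$ of length at most $14t2^j$ that uses only edges that were open at its start. W.h.p.\ every node $v$ that is active at its end has $|B_\sigma(v)|\ge 2^{L_j}$.
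\end{lemma}

\subsection{Analysis}

We first show what one iteration of Step 2 achieves. For a set $I$ of nodes let
\[
I^+=\{u: B_{\sigma'}(u)\cap B_{\sigma'}(x)\ne\emptyset\text{ for some }x\in I\}.
\]

\begin{lemma}\label{lem:filter}
W.h.p., for every $i\le M$ and every nonempty set $I$ of nodes,
\[
\sum_{u\in I^+,\ N_i(u)\neq\emptyset}\frac{|N_{i+1}(u)\cap I^+|}{|N_i(u)|}\le C\,|I|^{1+1/t}\log n .
\]
\end{lemma}
\begin{proof}
Fix $i$, the state before iteration $i$, and a set $I$ of size $m$. Assign each $u\in I^+$ to a node $x(u)\in I$ whose set $B_{\sigma'}$ meets $B_{\sigma'}(u)$. Then $\eta\eta$ joins any two nodes that are assigned to the same element of $I$.

Reveal the choices $f(u)$ of the active nodes $u\in I^+$ one at a time, while building a graph $F$ on $I$ that starts with no edges. At the turn of $u$, call $w\in N_i(u)\cap I^+$ \emph{far} if $x(u)$ and $x(w)$ are at distance at least $2t$ in the current $F$. Let $p_u$ be the number of far nodes divided by $|N_i(u)|$. If $f(u)$ is far, add the edge $\{x(u),x(f(u))\}$ to $F$ and set $X_u=1$. Otherwise set $X_u=0$.

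The graph $F$ has no cycle of length at most $2t$. Therefore it has at most $m(m^{1/t}+1)$ edges. Indeed, with more edges it would have a subgraph of minimum degree greater than $m^{1/t}+1$, and a ball of radius $t$ in that subgraph would have more than $m$ nodes. So $\sum_u X_u\le 2m^{1+1/t}$.

Given the earlier choices, $X_u=1$ with probability $p_u$, so the conditional expectation of $e^{p_u/2-X_u}$ is $e^{p_u/2}(1-(1-1/e)p_u)\le1$. By Markov's inequality, for any constant $c'$,
\[
\sum_u p_u\le 2\sum_u X_u+2(m+c')\ln n\le Cm^{1+1/t}\log n
\]
except with probability $n^{-m-c'}$. There are at most $n^m$ sets of size $m$, so w.h.p.\ this holds for all $I$.

Finally, suppose $w\in N_i(u)\cap I^+$ was not far at the turn of $u$. Then $x(u)$ and $x(w)$ are connected by at most $2t-1$ edges of $F$, each of which comes from a call in $f$. So $(\eta\eta f)^{2t}$ joins $u$ and $w$, and their edge is closed. Hence $|N_{i+1}(u)\cap I^+|/|N_i(u)|\le p_u$.
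\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grow}]
The statement about the edges used is clear from the algorithm. The lengths satisfy $\ell_0=6t$ and $\ell_{j+1}=2\ell_j+M+3$, so $\ell_j\le14t2^j$. The running times satisfy $T_0=O(t^2)$ and $T_{j+1}=2T_j+O(Mt\ell_j)$, so $T_j=O((j+1)t^32^j)=O(t^42^j)$.

We prove the bound on $|B_\sigma(v)|$ by induction. At the start of each repetition in $\Grow(0)$, the two ends of every open edge have disjoint sets $B_\sigma$. Both ends are active. So each repetition doubles the lower bound on $|B_\sigma(v)|$ for active $v$.

Now consider $\Grow(j+1)$, and let $\sigma$ be the schedule it returns. Put
\[
q=s^{1/t}\qquad\text{and}\qquad m=s^{1-2/t}4^{-t}\le s/(q^2\log^2 n),
\]
so that $2^{L_{j+1}}=ms$. By~\eqref{eq:L} we have $s\ge\log^6 n$, so Lemma~\ref{lem:stars} applies in Step 3. Condition on everything before Step 5, and assume that the two recursive calls and Lemmas~\ref{lem:stars} and~\ref{lem:filter} succeeded.

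Let $v$ be active at the end and let $S=B_{\sigma''}(v)$. Then $|S|\ge s$. All nodes of $S$ were active after Step 2, because $\sigma''$ uses only edges that were open at that time.

Suppose first that $S$ contains a heavy node $u$. During $h$, the center $c(u)$ hears from the at least $s^2$ nodes it owns and passes this on to $u$. So $|B_\sigma(v)|\ge|B_h(u)|\ge s^2\ge ms$.

Suppose now that no node of $S$ is heavy. Then every $u\in S$ has an index $i$ with
\begin{equation}\label{eq:ratio}
|N_{i+1}(u)|\ge|N_i(u)|/q .
\end{equation}
Otherwise $|N_1(u)|>s^7|N_{M+1}(u)|$ with $N_{M+1}(u)\neq\emptyset$, and $u$ would be heavy. So there are an index $i$ and a set $S'\subseteq S$ with $|S'|\ge s/M$ such that~\eqref{eq:ratio} holds for all $u\in S'$. Both are determined before Step 5. Let $W=S'\cup g_i(S')$.

We claim that w.h.p.\ no set $I$ with $|I|\le m$ has $W\subseteq I^+$. Fix such a set $I$ with $S'\subseteq I^+$, and let $y_u$ be the probability that $g_i(u)\in I^+$. By~\eqref{eq:ratio}, Lemma~\ref{lem:filter} and $|I|^{1/t}\le q$,
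\[
\sum_{u\in S'}y_u\le q\cdot Cmq\log n\le\frac{Cs}{\log n}\le\frac{|S'|}{2}.
\]
The choices $g_i(u)$ are independent. By the inequality of arithmetic and geometric means, $W\subseteq I^+$ therefore has probability $\prod_{u\in S'}y_u\le2^{-|S'|}\le 2^{-s/M}$. There are at most $n^m\le2^{s/\log n}$ choices of $I$. So the claim fails with probability at most $2^{-s/(2M)}=n^{-\omega(1)}$, which allows a union bound over $v$.

Take a maximal set $I\subseteq W$ whose sets $B_{\sigma'}$ are pairwise disjoint. By maximality $W\subseteq I^+$, so $|I|>m$. Every $x\in I$ was active after Step 1, so $|B_{\sigma'}(x)|\ge s$. Moreover $x$ reaches $v$ through $g_i\sigma''$, so $B_{\sigma'}(x)\subseteq B_\sigma(v)$. Hence $|B_\sigma(v)|\ge ms$.
\end{proof}

We record the result in the form needed in Section~\ref{sec:k}.

\begin{definition}
During an execution on a subnetwork $K$, a node $v$ \emph{sees} $w$ within distance $\ell$ if $K$ contains a path of length at most $\ell$ from $v$ to $w$ such that $v$ has heard from every node on it during this execution. The node $v$ is \emph{$(\ell,s)$-rich} if it sees at least $s$ nodes within distance $\ell$.
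\end{definition}

Messages contain neighbor lists, so a node knows whether it is rich. Seeing a node during a subroutine on a subnetwork of $K$ implies seeing it during the enclosing execution on $K$.

\begin{corollary}\label{cor:anytime}
Let $K$ be a subnetwork and $L$ an integer with $\log\log n\le L\le\log^2 n$. There is a gossip algorithm with $O(L(\log\log n)^3)$ rounds after which, w.h.p., every node is inactive or $(224L,2^L)$-rich. Its history joins the two ends of every closed edge.
\end{corollary}
\begin{proof}
Let $j=\lceil\log(8L/t)\rceil$. Then $0\le j\le2t$ and $2^jt\le16L$, and $L_j\ge L$ by~\eqref{eq:L}. Run $\Grow(j)$ and then the schedule $\sigma$ that it returns. All nodes on a walk witnessing $u\to_\sigma v$ belong to $B_\sigma(v)$. So $v$ sees all of $B_\sigma(v)$ within distance $|\sigma|\le224L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Apply Corollary~\ref{cor:anytime} with $K=G$ and $L=\lceil\log n\rceil+1$. No node can see $2^L>n$ nodes, so w.h.p.\ all edges are closed.
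\end{proof}

\section{An Almost Optimal $k$-Local Broadcast Algorithm}\label{sec:k}

By Lemma~\ref{lem:lower}, repeating a $1$-local broadcast $k$ times costs $\Omega(k\log n/\log\log n)$ rounds in the worst case. We instead build one schedule that carries information along every path of length $\log^{1-o(1)}n$ in $\log^{1+o(1)}n$ rounds.

The construction is an induction on the size of balls. Level $j$ handles subnetworks whose balls of radius $r_j$ have fewer than $s_j$ nodes. It replaces the regions that are too dense for level $j-1$ by shallow trees and a few connecting paths, and hands the rest to level $j-1$. Finding connecting paths of length $d$ requires a $d$-local broadcast. We obtain one by repeating a schedule for a smaller distance, so we increase $d$ gradually.

\subsection{The Recursion}

Set
\[
\beta=2^{\lceil\sqrt{\log\log n\,\cdot\,\log\log\log n}\rceil},\qquad
d_j=\beta^j,\qquad s_j=2^{\beta^{j+1}},\qquad r_j=(1000\beta)^{j+1}.
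\]
Let $J$ be the least index with $s_J>n$. Then $\beta^J\le\log n$. Note also that $(\log\log n)^3\le\beta\le\log n$.

\begin{lemma}\label{lem:explore}
For $0\le j\le J$ there is a procedure $\Explore(j,K)$ that takes $T_j\le2^{O(j+1)}j!\,\beta^{j+7}$ rounds on any subnetwork $K$. It labels every node \emph{thin} or \emph{thick} and returns a schedule $\sigma$ of length $S_j\le2^{O(j+1)}\beta^{j+4}$. W.h.p.\ the following hold.
\begin{enumerate}
\item[(a)] Every thick node is $(3r_j,s_j)$-rich.
\item[(b)] Every thin node has fewer than $s_j$ nodes within distance $2r_j$ in $K$.
\item[(c)] If all balls of radius $r_j$ in $K$ have fewer than $s_j$ nodes, then $\sigma$ joins all nodes at distance at most $d_j$ in $K$.
\end{enumerate}
\end{lemma}

The inductive step rests on the next lemma, which turns a slow schedule into a fast one.

\begin{lemma}\label{lem:extend}
Let $1\le j\le J$, and assume Lemma~\ref{lem:explore} for $j-1$. Let $K_1$ be a subnetwork, let $1\le d\le d_j$, and let $\rho$ be a schedule that joins all nodes at distance at most $d$ in $K_1$. There is a procedure $\Extend(K_1,d,\rho)$ that takes $O(\beta T_{j-1}+\beta^2(r_{j-1}+|\rho|))$ rounds and returns a schedule $\sigma$ of length $O(\beta S_{j-1}+\beta^4r_{j-1})$. W.h.p., for all $u,v$ at distance at most $d$ in $K_1$, either $\sigma$ joins $u$ and $v$, or $u$ is $(r_j,s_j)$-rich at the end of the procedure.
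\end{lemma}

We first show how the two lemmas give the theorem.

\begin{algbox}
Algorithm 3: $\Explore(j,K)$
\begin{enumerate}
\item Run Corollary~\ref{cor:anytime} on $K$ with $L=\beta^{j+1}$. Let $\tau$ be its history and $Y$ the set of nodes that remain active. Set $\sigma=\tau$.
\item For $a=1,\ldots,j$: run $\tau$, so that the nodes outside $Y$ learn which of their neighbors are in $Y$. Replace $\sigma$ by $\Extend(K-Y,\beta^a,\sigma^\beta)$. Add all $(r_j,s_j)$-rich nodes to $Y$.
\item Run $\tau$, and then run $\sigma$ repeatedly, $\lceil2r_j/d_j\rceil$ times. Label the $(3r_j,s_j)$-rich nodes thick and all other nodes thin. Return $\sigma$.
\end{enumerate}
\end{algbox}

\begin{proof}[Proof of Lemma~\ref{lem:explore}]
We use induction on $j$. For $j=0$, Step 2 is empty and Lemma~\ref{lem:extend} is not needed.

At all times every node of $Y$ is $(r_j,s_j)$-rich, and $\tau$ joins the ends of every edge of $K$ that has an endpoint outside $Y$. After $a$ iterations of Step 2, $\sigma$ joins all nodes at distance at most $\beta^a$ in $K-Y$. For $a=0$ this is Corollary~\ref{cor:anytime}. If it holds for $a-1$, then $\sigma^\beta$ is a valid input to $\Extend$, and Lemma~\ref{lem:extend} gives it for $a$.

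Property (a) holds by definition. Under the hypothesis of (c) no node is $(r_j,s_j)$-rich, so $Y=\emptyset$ and (c) follows.

For (b), suppose that $v$ is within distance $2r_j$ of $Y$ in $K$. Take a shortest path from $v$ to $Y$. Only its last node lies in $Y$. In Step 3, $v$ hears from every node of this path and receives the knowledge of its last node. So $v$ is thick. If instead the ball of radius $2r_j$ around $v$ avoids $Y$, then $v$ sees this whole ball in Step 3. If $v$ is thin, the ball therefore has fewer than $s_j$ nodes.

It remains to bound the costs. We have $|\tau|=O(\beta^{j+2})$. Pad all values of $\sigma$ to a common length $S_j$. Then $S_0=O(\beta^2)$ and $S_j=O(\beta S_{j-1}+\beta^4r_{j-1})$ for $j\ge1$, which gives the bound on $S_j$. Step 3 takes $2^{O(j+1)}\beta S_j$ rounds. Each of the $j$ calls to $\Extend$ takes $O(\beta T_{j-1}+\beta^2r_{j-1}+\beta^3S_j)$ rounds. Hence
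\[
T_j\le O(j\beta)\,T_{j-1}+2^{O(j+1)}\beta^{j+7},
\]
where the first term is absent for $j=0$. This gives the bound on $T_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Since $s_J>n$, property (c) applies to $\Explore(J,G)$. Run this procedure, and then run its schedule $\lceil k/d_J\rceil$ times. We have $J\le\log\log n/\log\beta\le\sqrt{\log\log n/\log\log\log n}$, so $2^{O(J+1)}J!=\beta^{O(1)}$. Using $d_J=\beta^J\le\log n$, the total number of rounds is
\[
T_J+\lceil k/d_J\rceil S_J\le\beta^{O(1)}(k+\log n).\qedhere
\]
\end{proof}

\subsection{The Procedure $\Extend$}

For the rest of this section write
\[
r=r_{j-1},\qquad s=s_{j-1},\qquad q=s^{1/8},\qquad m=8\beta .
\]
Then $q^m=s_j$ and $d\le\min\{r,\log n\}$. Also $s\ge2^\beta$ exceeds every fixed power of $\log n$.

The procedure computes subnetworks $K_1\supseteq K_2\supseteq\cdots\supseteq K_{m+1}$. Iteration $i$, for $i=1,\ldots,m$, has four parts.

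\medskip
{\noindent\bfseries Trees:\ }
Run $\Explore(j-1,K_i)$. Every thick node $v$ lets $A(v)$ consist of $s$ nodes that it sees within distance $3r$ in $K_i$. Apply Lemma~\ref{lem:stars} to the thick nodes, communicating through the history of this call and its reverse.

In the same way, every thick node $v$ then notifies the nodes on a path of length at most $3r$ from $v$ to $c(v)$ that it has seen. It tells each of them the next node on the path and the remaining length. The centers become roots. Every other notified node takes as its parent the next node of a notification with least remaining length. This least remaining length decreases strictly from child to parent. We thus obtain a forest $F_i\subseteq K_i$ of depth at most $3r$ that contains all thick nodes.

After one more replay, every root sees the at least $s^{1/3}$ nodes it owns within distance $3r$. It has also received everything that they knew before iteration $i$. These nodes lie in $V(K_i)$. This part takes $O(T_{j-1})$ rounds.

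For the remaining parts, a \emph{step} consists of flooding $F_i$ for $6r$ hops and then running $\rho$. A step joins any two nodes of the same tree, and any two nodes at distance at most $d$ in $K_i$.

\medskip
{\noindent\bfseries Stages:\ }
Give the edges of $K_i$ length $1$, and add a virtual \emph{jump} edge of length $d$ from every node of $F_i$ to its root. Let $\delta$ be the resulting distance. A path of $\delta$-length at most $3md$ splits into at most $9m+1$ pieces, each of which is a jump or a path of length at most $d$ in $K_i$. So $O(m)$ steps let every node learn its $\delta$-ball of radius $3md$.

For a tree $X$, let $b_a(X)$ be the number of nodes within $\delta$-distance $3ad$ of its root. The \emph{stage} $a(X)$ is the least $a\in\{0,\ldots,m-1\}$ with $b_{a+1}(X)<q^{a+1}$. If there is no such $a$, we set $a(X)=m$. In either case $b_a(X)\ge q^a$ for all $a\le a(X)$.

\medskip
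{\noindent\bfseries Landmarks:\ }
For each $0\le a<m$, every node joins a set $Z_a$ independently with probability $\min\{1,C\log n/q^a\}$. By Chernoff bounds, w.h.p.\ the following hold for every tree $X$.
\begin{itemize}
\item If $a\le a(X)$ and $a<m$, then the root of $X$ is within $\delta$-distance $3ad$ of $Z_a$.
\item If $a=a(X)<m$, then at most $Q=2Cq\log n$ nodes of $Z_a$ are within $\delta$-distance $3(a+1)d$ of the root of $X$.
\end{itemize}
Every node $w$ with $0<\delta(w,Z_a)\le3ad$ points to the next node on a $\delta$-shortest path to $Z_a$. For $a\le a(X)$ with $a<m$, following these pointers from the root of $X$ leads to a node $z_a(X)\in Z_a$ within $\delta$-distance $3ad$. All of this is computed in $O(m)$ steps.

Let $R_i$ consist of the parent edges of $F_i$ and of all pointers, for all $a$, that are edges of $K_i$. Every node has chosen at most $m+1$ edges of $R_i$. A jump can be replaced by a tree path of length at most $3r$. So the root of $X$ and $z_a(X)$ are at distance at most $3ad+9ar\le12mr$ in $R_i$.

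\medskip
{\noindent\bfseries Connecting Paths:\ }
Let $X$ be a tree with $a=a(X)<m$. Consider all trees $X'$ with $a(X')\ge a$ that are within distance $d$ of $X$ in $K_i$, and group them by the value of $z_a(X')$. For each group, the root of $X$ selects one shortest path in $K_i$ from $X$ to the union of the trees in the group.

The roots of $X$ and of any such $X'$ are within $\delta$-distance $3d$. So $z_a(X')$ is within $\delta$-distance $3(a+1)d$ of the root of $X$, and $X$ selects at most $Q$ paths. Let $K_{i+1}$ be the union of all selected paths. In $O(1)$ steps the roots select the paths and inform the nodes on them. Each such node then sees the selecting root within distance $d+3r\le4r$ and has received its knowledge.

\medskip
The procedure ends as follows.

\begin{algbox}
Algorithm 4: $\Extend(K_1,d,\rho)$
\begin{enumerate}
\item Perform the $m$ iterations described above.
\item Let $U$ consist of the edges that, for some $i\le m$, lie in $K_i$ and have an endpoint that was thin in iteration $i$. Run $\rho$, so that $U$ is a subnetwork. Let $\sigma_U$ be the schedule returned by $\Explore(j-1,U)$.
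\item Repeat $13m$ times: flood each of $F_1,\ldots,F_m$ for $6r$ hops, and run $\rho$.
\item Let $\phi$ be the schedule that floods $R=R_1\cup\cdots\cup R_m$ for $30mr$ hops. Return $\sigma=(\sigma_U\phi)^{5m}$.
\end{enumerate}
\end{algbox}

\subsection{Proofs}

The first lemma shows that a single schedule of level $j-1$ serves all $m$ iterations at once. It depends on the subnetworks $K_i$ being nested.

\begin{lemma}\label{lem:union}
Every ball of radius $r$ in $U$ has fewer than $s$ nodes. Consequently $\sigma_U$ joins all nodes at distance at most $d_{j-1}$ in $U$.
\end{lemma}
\begin{proof}
Take a breadth-first search tree of the ball. We may assume that it has an edge. Let $i$ be the least index that puts one of its edges into $U$, and let $x$ be an endpoint of that edge that was thin in iteration $i$. Every edge of the tree lies in $K_{i'}$ for some $i'\ge i$, and hence in $K_i$. So the whole ball is within distance $2r$ of $x$ in $K_i$. The first claim now follows from Lemma~\ref{lem:explore}(b), and the second from Lemma~\ref{lem:explore}(c).
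\end{proof}

The second lemma shows that a node that survives all iterations is rich.

\begin{lemma}\label{lem:survive}
Let $0\le i\le m$ and $W\subseteq V(K_{i+1})$. After iteration $i$, at least $q^i|W|$ nodes are seen within distance $7ri$ by some node of $W$.
\end{lemma}
\begin{proof}
For $i=0$, every node sees itself. Let $i\ge1$. Every node of $W$ lies on a path selected in iteration $i$, and the paths of one tree contain at most $Q(d+1)$ nodes. So at least $|W|/(Q(d+1))$ roots selected a path that meets $W$. Each root owns at least $s^{1/3}$ nodes, and each node has at most two owners. These roots therefore own a set $W'\subseteq V(K_i)$ with
\[
|W'|\ge\frac{s^{1/3}}{2Q(d+1)}\,|W|=\frac{s^{1/12}}{4C(d+1)\log n}\,q\,|W|\ge q\,|W| .
\]
Every $w'\in W'$ is seen within distance $4r+3r$ by some node of $W$, which has also received everything that $w'$ knew before iteration $i$. Applying the induction hypothesis to $W'$ completes the proof.
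\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
Each iteration takes $O(T_{j-1}+m(r+|\rho|))$ rounds, and Step 3 takes $O(m(mr+|\rho|))$ rounds. This gives the running time. Every node has chosen at most $m(m+1)$ edges of $R$, so $|\phi|=O(m^3r)$. This gives the length of $\sigma$.

Let $P_1$ be a path of length at most $d$ from $u$ to $v$ in $K_1$. We define paths $P_i\subseteq K_i$ of length at most $d$ as follows. Suppose $P_i$ is defined and $i\le m$.
\begin{itemize}
\item If $P_i$ has at most one node that is thick in iteration $i$, then $P_i\subseteq U$. We stop with \emph{success}.
\item Otherwise let $x$ and $y$ be its first and last thick nodes. The parts of $P_i$ before $x$ and after $y$ lie in $U$. Let $X\ni x$ and $X'\ni y$ be their trees in $F_i$. By symmetry assume $a=a(X)\le a(X')$. If $a=m$, we stop with \emph{failure}.
\item If $a<m$, let $P_{i+1}$ be the path that $X$ selected for the group of $X'$. It runs from a node $x'\in X$ to a node $y'$ in a tree $X''$ with $z_a(X'')=z_a(X')$. It is no longer than the part of $P_i$ between $x$ and $y$. In $R$, the distance from $x$ to $x'$ is at most $6r$, and the distance from $y$ to $y'$ is at most $6r+24mr\le30mr$.
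\end{itemize}
If we reach $P_{m+1}$, we declare success if it has no edge, and failure otherwise.

\smallskip
\emph{Success.} In this case $u$ and $v$ are connected by a concatenation of at most $2m$ paths in $U$ and at most $2m$ paths in $R$. Each of the latter has length at most $30mr$. The paths in $U$ have total length at most $d\le\beta d_{j-1}$, because each $P_{i+1}$ is no longer than the part of $P_i$ that it replaces. They can thus be cut into at most $2m+\beta$ pieces of length at most $d_{j-1}$. Altogether there are at most $4m+\beta\le5m$ pieces. The ends of each piece are joined by $\phi$ or, by Lemma~\ref{lem:union}, by $\sigma_U$. Hence $\sigma$ joins $u$ and $v$.

\smallskip
\emph{Failure.} Call two nodes \emph{near} if they lie in a common tree of some $F_i$ or are at distance at most $d$ in $K_1$. Near nodes are connected by a path of length at most $6r$ in $K_1$. In each repetition of Step 3, both of them hear from every node of that path. Therefore, if $w$ is connected to $u$ by a chain of $h\le13m$ near pairs, then after Step 3 the node $u$ sees $w$ within distance $6rh$. It has also received everything that $w$ knew before Step 3.

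Every node of $P_{i+1}$ is connected to a node of $P_i$ by two near pairs. So every node of $P_i$ is connected to $u$ by at most $2i$ near pairs.

Suppose we stopped at a tree $X$ of stage $m$. Its root is connected to $u$ by at most $2m+1$ near pairs. At least $b_m(X)\ge q^m=s_j$ nodes are connected to this root by at most $9m+1$ near pairs each. Since $11m+2\le13m$, the node $u$ is $(78mr,s_j)$-rich.

Suppose instead that $P_{m+1}$ has an edge. Then some $w\in V(K_{m+1})$ is connected to $u$ by at most $2m+2$ near pairs. By Lemma~\ref{lem:survive} with $W=\{w\}$, the node $w$ is $(7mr,s_j)$-rich before Step 3. So again $u$ is $(78mr,s_j)$-rich.

Since $78mr=624\beta r\le r_j$, the proof is complete.
\end{proof}

\section{Conclusion}

We have shown that $\log^2 n$ rounds are not necessary for local broadcast, even deterministically, and that the randomized complexity of $k$-local broadcast is $k+\log n$ up to a factor $\log^{o(1)}n$.

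The main question that we leave open is whether a deterministic algorithm can take $O(\log^{2-\epsilon}n)$ rounds. Our randomized algorithm relies on Lemma~\ref{lem:filter}, which says that one random call per node thins out the open edges inside every set $I^+$ at once. Fixed choices might all lead to the same region, and we do not know a deterministic substitute. We also do not know whether Theorem~\ref{thm:det} holds when identifiers can only be tested for equality.

For randomized algorithms, the $1$-local complexity lies between $\Omega(\log n/\log\log n)$ and $O(\log n\,(\log\log n)^3)$. It remains open whether $O(k+\log n)$ rounds suffice for every $k$.

\end{document}
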